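\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}
\title{Signs and values of Fourier coefficients of Siegel cusp forms of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
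\begin{abstract}
We show that a real Siegel cusp form of level one, odd degree $n$ and weight
at least $\frac{n+3}{2}$ can be recovered, up to a positive factor, from the
signs of its Fourier coefficients. In fact the normalized coefficients of any
$r$ linearly independent such forms are jointly dense in $\R^r$.
\end{abstract}
\maketitle

\section{Introduction}
Let $S_k^n$ be the space of Siegel cusp forms of weight $k$ for
$\Sp_{2n}(\Z)$, and suppose that $F\in S_k^n$ has real Fourier coefficients
$a_F(T)$, indexed by the positive definite half-integral $n\times n$ matrices
$T$. For $n=1$, Kowalski, Lau, Soundararajan and Wu \cite{KLSW} showed that the
signs of the coefficients tell Hecke eigenforms apart. Booker \cite{Booker}
recently removed the eigenform hypothesis: the signs determine any $F$ up to a
positive factor, and the same holds in the new subspaces of many higher levels.
For $n>1$ there is an extensive theory of sign changes of a single form;
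see \cite{CGK,JLS}, and Das and Sarkar \cite{DS} for the strongest results.
There are also theorems comparing two forms of degree $2$ \cite{GKP,KMS},
but these concern Hecke eigenvalues rather than Fourier coefficients.

The arguments in degree $1$ depend on the Euler product. In higher degree
the coefficients of an eigenform have no such description, and as far as we are
aware it was not even known that two non-zero cusp forms of the same odd degree
must have non-zero coefficients at a common $T$. We prove that in odd degree
linearly independent forms take all joint values, to any desired accuracy.
For odd $n$ put
\[
\disc T=\tfrac12\det(2T)\in\N
\quad\text{and}\quad
\lambda_F(T)=\frac{a_F(T)}{(\disc T)^{\frac k2-\frac{n+1}4}}.
\]

\begin{theorem}\label{thm:main}
Let $n\ge3$ be odd, and let $F_i\in S_{k_i}^n$ for $i=1,\ldots,r$ be linearly
independent forms with real Fourier coefficients and weights
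$k_i\ge\frac{n+3}2$. Then the vectors
\[
\Lambda(T)=\bigl(\lambda_{F_1}(T),\ldots,\lambda_{F_r}(T)\bigr)
\]
are dense in $\R^r$. Moreover, for every non-empty open set $U\subseteq\R^r$
and all large $X$,
\[
\#\{D\le X:D=\disc T\text{ for some }T\text{ with }\Lambda(T)\in U\}
\gg_{U,F_1,\ldots,F_r}\frac{X}{\log X}.
\]
\end{theorem}

\begin{corollary}\label{cor:signs}
Let $n\ge3$ be odd and $k,\ell\ge\frac{n+3}2$. For non-zero $F\in S_k^n$ and
$G\in S_\ell^n$ with real Fourier coefficients, the following are equivalent:
\begin{enumerate}
\item $a_F(T)a_G(T)\ge0$ whenever $\det T$ is large enough;
\item $k=\ell$ and $G=cF$ for some $c>0$.
\end{enumerate}
\end{corollary}

\begin{remarks}\
\begin{enumerate}
\item The $F_i$ need not be eigenforms, and their weights may agree or differ.
Taking $U$ to be an orthant shows that all $2^r$ sign patterns occur.
Likewise every ordering of the $\lambda_{F_i}(T)$ occurs, and any finite set of
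non-zero forms as in the theorem has infinitely many common non-zero
coefficients. When $r=1$ and $U$ is a half-line, \cite{DS} gives the better
count $X/\sqrt{\log X}$.
\item The exponent in $\lambda_F$ is the one in the conjecture of
Resnikoff and Salda\~na \cite{RS}. The proof also allows $\disc T$ to be taken
coprime to any given integer.
\item Cuspidality cannot be dropped. If $E$ is the Siegel Eisenstein series of
large even weight $k$ and $F\in S_k^n$, then $E$ and $E+\varepsilon F$ have the
same signs for small $\varepsilon$.
\item We prove nothing in even degree, where a different kind of input is
needed. Applied to two Saito--Kurokawa lifts, the analogue of
Corollary~\ref{cor:signs} would give, by \cite{KZ}, a quadratic twist at which
the central $L$-values of two elliptic eigenforms are both non-zero.
Our method would require results of this type at prime level;
see \cite[\S1.4]{HK} for the problem.
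\end{enumerate}
\end{remarks}

We regard $T$ as a lattice of rank $n$. The coefficients at the lattices
containing a fixed lattice $M$ of rank $n-1$ are those of an elliptic modular
form, which has integral weight because $n$ is odd. This reduction is also the
basis of \cite{BD,DS}. When $M$ has prime discriminant we show, in
Section~\ref{sec:newforms}, that the corresponding vectors $\Lambda(T)$ are
dense in a linear subspace $W(M)$ of $\R^r$. Here we follow Booker's idea of
using the coefficients at high powers of a few primes, extending it to forms
with quadratic character and to CM forms. The joint Sato--Tate theorem used in
\cite{Booker} is not needed.

The difficulty is that a given $M$ may see only some of the $F_i$, so the
subspaces $W(M)$ have to be linked to one another. The main new ingredient is
Proposition~\ref{prop:common}: under mild hypotheses, \emph{any two} lattices
of rank $n$ with coprime discriminants contain a common primitive sublattice of
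rank $n-1$ and prime discriminant. This forces the closure of the union of the
$W(M)$ to be a vector space. That it is all of $\R^r$ then follows from a
theorem of B\"ocherer and Das \cite[Theorem~1.1]{BD}, which we use in the
following form.

\begin{theorem}[B\"ocherer--Das]\label{thm:BD}
If $n$ is odd, $k\ge\frac n2+1$ and $0\ne F\in S_k^n$, then $a_F(T)\ne0$ for
infinitely many $\GL_n(\Z)$-classes of $T$ with $\disc T$ odd and squarefree.
\end{theorem}

\section{Newforms of prime level}\label{sec:newforms}
Fix a prime $N>3$, let $\chi=\left(\frac{\cdot}{N}\right)$, and fix
$\epsilon\in\{\pm1\}$. For $w\ge2$ the space $S_w(\Gamma_0(N),\chi)$ is spanned
by newforms $\varphi$, and we write
$\lambda_\varphi(m)=a_\varphi(m)m^{\frac{1-w}2}$. The conjugate newform
$\bar\varphi$ satisfies
\begin{equation}\label{eq:conj}
\lambda_{\bar\varphi}(m)=\overline{\lambda_\varphi(m)}=\chi(m)\lambda_\varphi(m)
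\quad\text{for }N\nmid m.
\end{equation}
A character that twists one such newform into another has trivial square and is
unramified at primes other than $N$, so it is $1$ or $\chi$. Thus the twist
classes are the sets $\{\varphi,\bar\varphi\}$, and $\varphi$ has CM exactly
when $\varphi=\bar\varphi$.

Fix finitely many weights $w\ge2$, and choose one newform from each twist class
of these weights. If $\epsilon=-1$ we discard the CM forms, whose coefficients
vanish when $\chi(m)=-1$. Call the chosen forms $\varphi_1,\ldots,\varphi_d$,
with weights $w_1,\ldots,w_d$, numbered so that $\varphi_j$ has CM if and only
if $j>s$. Put
\[
\lambda(m)=\bigl(\lambda_{\varphi_1}(m),\ldots,\lambda_{\varphi_d}(m)\bigr),
\qquad
\mu(D)=\sqrt{\epsilon}\,\lambda(D)\quad\text{for }\chi(D)=\epsilon.
\]
By \eqref{eq:conj} we have $\mu(D)\in\R^d$. Vectors are multiplied
coordinatewise.

Call a prime $p$ \emph{split} if $\chi(p)=1$. By Deligne's bound we may then
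write $\lambda_{\varphi_j}(p)=2\cos\theta_j(p)$ with $\theta_j(p)$ real, and if
$\sin\theta_j(p)\ne0$ then
\begin{equation}\label{eq:powers}
\lambda_{\varphi_j}(p^e)=\frac{\sin((e+1)\theta_j(p))}{\sin\theta_j(p)}.
\end{equation}
For $j\le s$, the Sato--Tate theorem \cite[Theorem~B]{BGHT} says that
$\lambda_{\varphi_j}(p)/\sqrt{\chi(p)}$ has the semicircle distribution on
$[-2,2]$ as $p$ runs over the primes with a given value of $\chi(p)$.

If $s<d$ then $N\equiv3\pmod4$, and for $j>s$ the form $\varphi_j$ comes from an
unramified Hecke character $\psi_j$ of $K=\Q(\sqrt{-N})$ with
$\psi_j((\alpha))=(\alpha/\bar\alpha)^{c_j}$, where $c_j=\frac{w_j-1}2\in\N$
\cite[\S\S3--4]{Ribet}. The class group $C$ of $K$ has odd order $h$, by genus
theory. Fix an unramified Hecke character $\psi$ with
$\psi((\alpha))=\alpha/\bar\alpha$. Then $\psi_j=\psi^{c_j}\eta_j$ for a
character $\eta_j$ of $C$, and the pairs $(c_j,\eta_j)$ are distinct.
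If $\p$ divides a split prime $p$ and $\psi(\p)=e^{ix(\p)}$, we may take
\begin{equation}\label{eq:CM}
\theta_j(p)=c_jx(\p)+\arg\eta_j([\p])\quad\text{for }j>s.
\end{equation}
Here $x(\p)\notin\pi\Q$, because $\p^h=(\alpha)$ gives
$e^{ihx(\p)}=\alpha/\bar\alpha$, which is not a unit. By Hecke's theorem the
pairs $(x(\p),[\p])$ are equidistributed in $\R/2\pi\Z\times C$.

We call a split prime $p$ \emph{generic} if every relation
$\sum_{j=1}^d\nu_j\theta_j(p)\in\pi\Q$ with $\nu_j\in\Z$ has
$\nu_1=\cdots=\nu_s=0$. The next lemma plays the role of
\cite[Lemma~3.1]{Booker}. Its proof is a case of Serre's method of Frobenius
tori \cite{SerreRibet}.

\begin{lemma}\label{lem:generic}
The split primes that are not generic have density $0$.
\end{lemma}
\begin{proof}
The number $\gamma_j=e^{2i\theta_j(p)}$ is the ratio of the roots of
$t^2-a_{\varphi_j}(p)t+p^{w_j-1}$. Hence the $\gamma_j$ generate a number field
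of degree bounded independently of $p$. They are units away from $p$, and all
their conjugates have absolute value $1$ by Deligne's bound. So
$\prod_j\gamma_j^{\nu_j}$ is a root of unity if and only if
$\sum_j\nu_jv(\gamma_j)=0$ for every normalized valuation $v$ above $p$.
The integer matrix $(v(\gamma_j))_{v,j}$ has bounded size and bounded entries,
and the roots of unity that can occur have bounded order. Therefore there is a
finite set of vectors $\nu\in\Z^d$, each with $(\nu_1,\ldots,\nu_s)\ne0$, such
that every non-generic split prime satisfies $\prod_j\gamma_j^{\nu_j}=1$ for one
of them. Fix one such $\nu$, say with $\nu_1\ne0$.

Let $\rho_j$ be the $\ell$-adic representation attached to $\varphi_j$, let
$\mathcal G\subseteq\GL_2(\overline{\Q}_\ell)^d$ be the image of
$(\rho_1,\ldots,\rho_d)$, and let $\mathcal H$ be its Zariski closure, a
reductive group. The derived Lie algebra of $\mathcal H$ is semisimple. It
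projects onto $\mathfrak{sl}_2$ in the $j$th factor for $j\le s$, and to $0$ for
$j>s$ \cite[\S4]{Ribet}. So each of the first $s$ projections is an isomorphism
on one simple ideal and kills the others. If two of them used the same ideal,
the corresponding $\rho_j$ would have isomorphic adjoint representations, and
the newforms would be twists of each other by
\cite[Theorem~4.1.2]{Ramakrishnan}. This is excluded, so
$\mathcal H\supseteq\SL_2\times1\times\cdots\times1$.

For $g\in\GL_2^d$ let $\gamma_j(g)^{\pm1}$ be the ratios of the eigenvalues of
$g_j$, and put
\[
R(g)=\prod_{\sigma\in\{\pm1\}^d}
\Bigl(\prod_{j=1}^d\gamma_j(g)^{\sigma_j\nu_j}-1\Bigr).
\]
This is a regular class function. It does not vanish identically on any coset of
$\SL_2\times1\times\cdots\times1$, since on such a coset $\gamma_1$ takes all
non-zero values while the other $\gamma_j$ are constant. The Zariski closure of a
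non-empty open subset of $\mathcal G$ contains a component of $\mathcal H$, and
hence such a coset. Thus the zero set of $R$ is a closed analytic subset of the
$\ell$-adic Lie group $\mathcal G$ with empty interior, so it has Haar measure
$0$. The Chebotarev density theorem \cite[I.2.2]{Serre} now gives the result.
\end{proof}

The angles of the CM forms are never independent, by \eqref{eq:CM}.
We will separate these forms using the following fact instead.

\begin{lemma}\label{lem:kernels}
The indicator functions of the sets
$\{(z,A)\in\C^\times\times C:z^{c_j}\eta_j(A)=1\}$, for $s<j\le d$, are linearly
independent over $\R$ and over $\F_2$.
\end{lemma}
\begin{proof}
Suppose there is a non-trivial relation with coefficients $t_j$ in
$\Bbbk=\C$ or $\overline{\F}_2$. Among the $j$ with $t_j\ne0$, let $J$ be the set
of those for which $c_j$ is divisible by the highest power of $2$, say $2^a$.
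Write $c_j=2^ac_j'$ for $j\in J$, and put $B=h\prod_{j\in J}c_j'$.
Evaluate the relation at $(\zeta z,A)$, where $\zeta$ has order exactly $2^a$
and $z^B=1$. Since $B$ is odd, only the terms with $j\in J$ survive, and we get
$\sum_{j\in J}t_j\mathbf 1_{\ker\kappa_j}=0$, where
$\kappa_j(z,A)=z^{c_j}\eta_j(A)$ is a character of the odd order group
$\{z:z^B=1\}\times C$.

We may view the characters of this group as taking values in $\Bbbk$, and then
$\mathbf 1_{\ker\kappa}$ is the average of the powers of $\kappa$.
Choose $j\in J$ with $c_j$ minimal, and suppose that $\kappa_j=\kappa_l^u$ with
$l\in J$. Then $c_j\equiv uc_l\pmod B$, so $c_l'\mid c_j'$, and $c_l=c_j$ by
minimality. It follows that $u\equiv1\pmod h$, so $\eta_l=\eta_j$ and $l=j$.
Thus $\kappa_j$ has a non-zero coefficient in our relation, contradicting the
linear independence of characters.
\end{proof}

\begin{lemma}\label{lem:dense}
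For every $P\in\N$, the vectors $\lambda(m)$ are dense in $\R^d$ as $m$ runs over
products of powers of split primes not dividing $P$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of points lying in the closure of these vectors for every
$P$. It is closed. It is also stable under multiplication, since two of its points
can be approximated using coprime integers.

Let $p$ be generic. Then $\pi,\theta_1(p),\ldots,\theta_s(p)$, together with
$x(\p)$ if $s<d$, are linearly independent over $\Q$. Apply Kronecker's theorem
to \eqref{eq:powers}, taking $e$ divisible by $h$ if $s<d$. We find that the
closure of $\{\lambda(p^e):e\ge0\}$ contains
\begin{equation}\label{eq:orbit}
\left(\frac{\sin(\theta_j(p)+y_j)}{\sin\theta_j(p)}\right)_{1\le j\le d}
\quad\text{for all }y_1,\ldots,y_s,y\in\R,
\text{ where }y_j=c_jy\text{ for }j>s.
\end{equation}
For $j\le s$, Sato--Tate and Lemma~\ref{lem:generic} give infinitely many generic
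$p$ with $|\sin\theta_j(p)|\le\frac12$. So $\Omega$ contains every vector whose
$j$th entry is in $[-2,2]$ and whose other entries are $1$. Taking products, we
obtain $\R^s\times\{1\}^{d-s}\subseteq\Omega$.

Now suppose that $s<d$, and put $f_j(x,A)=\sin(c_jx+\arg\eta_j(A))$ for $j>s$.
In \eqref{eq:orbit} take $y_1=\cdots=y_s=0$, and let $p$ run through generic
primes with $(x(\p),[\p])\to(x,A)$. This shows that $\Omega$ contains the vector
with entries $1$ for $j\le s$ and $f_j(x',A)/f_j(x,A)$ for $j>s$, for any $x,x'$
at which no $f_j(\cdot,A)$ vanishes. These vectors form a set that is stable
under inversion, so $\Omega$ contains the subgroup of $(\R^\times)^{d-s}$ that
they generate. It remains to show that this subgroup is dense.

If it is not, then it lies in the kernel of a non-trivial character. So there are
$e_j\in\F_2$ and $\xi_j\in\R$, not all zero, such that for each $A$ the function
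\[
x\longmapsto\prod_{j>s}\sgn(f_j(x,A))^{e_j}\,|f_j(x,A)|^{i\xi_j}
\]
is constant away from the zeros of the $f_j$. These zeros are simple. Examining
the product on both sides of a point $x_0$, we find that $\sum\xi_j=0$ and
$\sum e_j=0$, where the sums are over those $j$ with $f_j(x_0,A)=0$. This last
condition says that $(e^{2ix_0})^{c_j}\eta_j(A^2)=1$. As $h$ is odd, $A^2$ runs
over all of $C$, and we have contradicted Lemma~\ref{lem:kernels}.
\end{proof}

\begin{proposition}\label{prop:line}
Let $P\in\N$ and let $V\subseteq\R^d$ be open and non-empty. For large $X$ there
are $\gg X/\log X$ non-square integers $D\le X$ with $\gcd(D,P)=1$,
$\chi(D)=\epsilon$ and $\mu(D)\in V$.
\end{proposition}
\begin{proof}
By the theorems of Sato--Tate and Hecke quoted above, there is a $\delta>0$ such
that a set of primes $q$ of positive lower density satisfies $\chi(q)=\epsilon$
and
\[
\mu(q)\in B=\{y\in\R^d:\delta\le|y_j|\le2\text{ for all }j\}.
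\]
For each $y\in B$, Lemma~\ref{lem:dense} provides an $m$ coprime to $P$ with
$\chi(m)=1$ and $\lambda(m)y\in V$. Since $B$ is compact, finitely many $m$
suffice for all $y$. For each large $q$ as above we choose a suitable $m$ from
this finite set and take $D=mq$, so that $\mu(D)=\lambda(m)\mu(q)\in V$.
\end{proof}

\section{Common sublattices}\label{sec:lattices}
By a \emph{lattice} we mean a free $\Z$-module $L$ of finite rank with a positive
definite quadratic form $Q:L\to\Z$. We write $b(x,y)=Q(x+y)-Q(x)-Q(y)$, and
define the dual $L^\#$ and $\det L$ with respect to $b$. The discriminant
$\disc L\in\N$ is $\det L$ in even rank and $\frac12\det L$ in odd rank.
We put $L_p=L\otimes\Z_p$. Recall that a unimodular sublattice of $L_p$ is an
orthogonal summand, and that a unimodular $\Z_p$-lattice of rank at least $2$
represents every unit. (For $p=2$ it contains $xy$ or $x^2+xy+y^2$.) If $L$ has
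odd rank and odd discriminant, then $L_2$ is the orthogonal sum of a unimodular
lattice and a line on which $Q$ represents a unit.

Fix an odd $n\ge3$. We call a lattice $L$ of rank $n$ \emph{good} if $\disc L$ is
odd and not a square, and $L^\#/L$ is cyclic. For example, $L$ is good if
$\disc L$ is odd, squarefree and greater than $1$. The aim of this section is the
following.

\begin{proposition}\label{prop:common}
Let $L_1,L_2$ be good lattices with coprime discriminants $D_1,D_2$. Then there
is a lattice $M$ of rank $n-1$ that embeds primitively in both $L_1$ and $L_2$,
and whose discriminant is a prime not dividing $6D_1D_2$.
\end{proposition}

We will build $M$ one vector at a time, keeping the discriminant prime at every
stage. The new vectors come from a lemma on binary forms; see \cite{Voight} for
closely related arguments with ring class fields.

\begin{lemma}\label{lem:binary}
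Let $q_1,q_2$ be positive definite integral binary forms, with discriminants
$d_1,d_2$ such that $d_1d_2$ is not a square. Suppose that for every prime $p$
some unit of $\Z_p$ is represented over $\Z_p$ by both forms. Then infinitely
many primes are represented by both forms.
\end{lemma}
\begin{proof}
Both forms are primitive. Let $K_i=\Q(\sqrt{d_i})$, let $H_i$ be the ring class
field of discriminant $d_i$, and put $E=H_1\cap H_2$. We claim that $E/\Q$ is
abelian. This is clear if $K_i\not\subseteq E$ for some $i$. Otherwise the groups
$A_i=\Gal(E/K_i)$ are distinct abelian subgroups of index $2$ in $\Gal(E/\Q)$,
and every element outside $A_i$ is an involution \cite[Lemma~9.3]{Cox}.
Then $A_1$, being generated by $A_1\setminus A_2$, has exponent at most $2$.
So the same is true of $\Gal(E/\Q)$, and the claim follows.

Choose a positive multiple $c$ of $d_1d_2$ with $E\subseteq\Q(e^{2\pi i/c})$.
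By hypothesis and the Chinese remainder theorem, the forms $q_1,q_2$ represent
positive integers $m_1\equiv m_2\pmod c$ that are coprime to $c$. By
\cite[Theorem~7.7]{Cox}, $m_i$ is the norm of an ideal in the class
corresponding to $q_i$. Let $\sigma_i\in\Gal(H_i/K_i)$ be its Artin symbol.
The restriction of $\sigma_i$ to $E$ is the Artin symbol of $m_i$ in $E/\Q$,
which does not depend on $i$. Hence some $\sigma\in\Gal(H_1H_2/\Q)$ extends both
$\sigma_1$ and $\sigma_2$. Every prime $p\nmid c$ with Frobenius conjugate to
$\sigma$ is represented by both forms.
\end{proof}

Let $M$ be a lattice of rank $m$ and discriminant $\Delta$. An \emph{extension}
of $M$ is a lattice $M+\Z x$ of rank $m+1$. If $\bar x\in M^\#$ is the orthogonal
projection of $x$, then
\begin{equation}\label{eq:ext}
\disc(M+\Z x)=\delta\bigl(Q(x)-Q(\bar x)\bigr),
\quad\text{where }\delta=
\begin{cases}\Delta&\text{for $m$ even},\\4\Delta&\text{for $m$ odd}.\end{cases}
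\end{equation}
Conversely, any $y\in M^\#$ and any integer $t>Q(y)$ define an extension with
$\bar x=y$ and $Q(x)=t$.

\begin{lemma}\label{lem:unique}
If $M=0$ or $\Delta$ is an odd prime, then two extensions of $M$ with the same
discriminant are isometric.
\end{lemma}
\begin{proof}
We may assume that $M\ne0$. Let the extensions be $M+\Z x_1$ and $M+\Z x_2$.
By \eqref{eq:ext} we have $Q(\bar x_1)\equiv Q(\bar x_2)\pmod1$. The group
$M^\#/M$ has order $\Delta$ or $2\Delta$. On its $\Delta$-part, $Q$ has the form
$y\mapsto cy^2/\Delta$ with $\Delta\nmid c$, and on an element of order $2$ it
takes the value $\pm\frac14$. Hence $\bar x_1\equiv\pm\bar x_2\pmod M$.
After changing the sign of $x_2$ if necessary and adding an element of $M$, we
have $\bar x_1=\bar x_2$. Then $Q(x_1)=Q(x_2)$ by \eqref{eq:ext}.
\end{proof}

Now let $L_1,L_2$ be as in Proposition~\ref{prop:common}. Call a lattice $M$ with
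primitive embeddings in $L_1$ and $L_2$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $M=0$, or $\Delta=\disc M$ is a prime not dividing $6D_1D_2$;
\item[(b)] for $i=1,2$, the lattice $M\otimes\Z_2$ lies in a unimodular
sublattice of $L_i\otimes\Z_2$.
\end{enumerate}
In even rank, (b) follows from (a). For admissible $M$, the right-hand side of
\eqref{eq:ext} defines a positive definite integral quadratic form $q_i$ on
$L_i/M$.

\begin{lemma}\label{lem:local}
Let $M$ be admissible of rank $m\le n-2$. For every prime $p$ there is a unit
$u_p\in\Z_p^\times$ that is represented over $\Z_p$ by both $q_1$ and $q_2$.
If $m$ is even, then each $q_i$ represents $u_2$ on a unimodular plane in
$(L_i/M)\otimes\Z_2$.
\end{lemma}
\begin{proof}
Suppose first that $p\nmid2\Delta$. Then $M_p$ is unimodular, and $q_i$ is a unit
multiple of $Q$ on the orthogonal complement of $M_p$ in $(L_i)_p$. This
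complement has rank at least $2$ and cyclic discriminant group, so it represents
a unit. For at least one $i$ we have $p\nmid D_i$, and then the complement is
unimodular and represents every unit.

Next let $p=\Delta$, and let $y\in M_p^\#$ generate $M_p^\#/M_p$. Since
$(L_i)_p$ is unimodular and $M$ is primitive, there is an $x_i\in(L_i)_p$ with
$\bar x_i=y$. Then $q_i(x_i)\equiv-\delta Q(y)\not\equiv0\pmod p$, so both forms
represent the unit $-\delta Q(y)$.

Finally let $p=2$. If $m$ is even then $M\otimes\Z_2$ is unimodular. Its
complement has odd rank at least $3$ and odd discriminant, so it contains a
unimodular plane, and we may take $u_2=1$. If $m$ is odd, write
$M\otimes\Z_2=J\perp\Z_2z$ with $J$ unimodular and $Q(z)$ a unit. By (b) there is
an $x\in L_i\otimes\Z_2$ with $b(z,x)=1$, and we may take $x$ orthogonal to $J$.
The lattice $J\perp\langle z,x\rangle$ is unimodular. Its complement has odd rank
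and odd discriminant, so it contains a vector $y$ with $Q(y)$ a unit. Replacing
$x$ by $x+y$ if necessary, we may assume that $Q(x)$ is even. Then, up to the
square of a unit,
\[
q_i(x)=\det J\cdot\bigl(4Q(z)Q(x)-1\bigr)\equiv-\det J\pmod8.
\]
So both forms represent $-\det J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:common}]
The zero lattice is admissible. It therefore suffices to show that an admissible
$M$ of rank $m\le n-2$ yields an admissible lattice of rank $m+1$. We first find
subgroups $R_i\subseteq L_i/M$ of rank $2$ such that the forms $q_i|_{R_i}$
satisfy the hypotheses of Lemma~\ref{lem:binary}, and such that
$R_i\otimes\Z_2$ is unimodular if $m$ is even.

If $m=n-2$, which is odd, take $R_i=L_i/M$. The determinant of $q_i$ is
$\delta^2\det L_i/\det M$, so the product of the two discriminants is $D_1D_2$
times a square. This is not a square, as $D_1$ and $D_2$ are coprime
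non-squares. The local hypothesis is Lemma~\ref{lem:local}.

Suppose that $m\le n-3$. Let $S$ be a non-empty finite set of primes, and for
$p\in S$ let $x_p,y_p\in(L_i/M)\otimes\Z_p$ be given, with $q_i(x_p)$ a unit.
By the Chinese remainder theorem we can choose $x\in L_i/M$ close to every $x_p$,
and then $y\in L_i/M$ close to every $y_p$ with $q_i(y)$ coprime to $q_i(x)$.
This is possible because the primes dividing $q_i(x)$ lie outside $S$, and $q_i$
represents a unit at each of them. The group $\langle x,y\rangle$ then represents
a unit at every prime, and it represents $q_i(x_p)$ over $\Z_p$ for $p\in S$.

Fix a prime $\ell\nmid2\Delta D_1D_2$. We obtain $R_1$ by this procedure, with
$S$ the set of primes dividing $2\Delta D_1D_2\ell$ and the following data.
\begin{itemize}
\item For $p\ne\ell$ we require $q_1(x_p)=u_p$.
\item If $m$ is even, we require $x_2,y_2$ to span a unimodular plane.
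\item We require $x_\ell,y_\ell$ to span a hyperbolic plane, with
$q_1(x_\ell)=1$.
\end{itemize}
We obtain $R_2$ in the same way, with two changes. First, the plane at $\ell$ is
unimodular and anisotropic. (Both types of plane exist, as each $q_i$ is
unimodular of rank at least $3$ at $\ell$.) Second, we add to $S$ the remaining
primes dividing $\det R_1$. At these $q_2$ is unimodular, and we let $q_2(x_p)$
be a unit represented by $R_1$. At any prime outside the enlarged set, $R_1$
represents every unit and $R_2$ represents some unit. Thus the local hypothesis
of Lemma~\ref{lem:binary} holds everywhere. The product of the discriminants is a
non-residue modulo $\ell$, so it is not a square.

In both cases Lemma~\ref{lem:binary} gives a prime $\Delta'\nmid6D_1D_2$ and
vectors $x_i\in L_i$, lying above $R_i$, with $\disc(M+\Z x_i)=\Delta'$. These two
extensions are isometric by Lemma~\ref{lem:unique}. They are primitive in the
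$L_i$ because their discriminant is squarefree. If $m$ is odd then (b) is
automatic. If $m$ is even then (b) holds because $(M+\Z x_i)\otimes\Z_2$ lies in
the orthogonal sum of $M\otimes\Z_2$ and a unimodular plane.
\end{proof}

\section{Siegel forms of odd degree}
We return to the setting of Theorem~\ref{thm:main}. For $g\in\GL_n(\Z)$ we have
$a_{F_i}(g^tTg)=(\det g)^{k_i}a_{F_i}(T)$, and $g=-1$ shows that $k_i$ is even.
Thus $a_{F_i}(T)$ and $\Lambda(T)$ depend only on the isometry class of the
lattice $L$ with Gram matrix $2T$, and we write them as $a_{F_i}(L)$ and
$\Lambda(L)$. The \emph{weight components} of a vector in $\R^r$ are the vectors
obtained by fixing $k$ and setting the coordinates with $k_i\ne k$ equal to $0$.

\begin{lemma}\label{lem:W}
Let $M$ be a lattice of rank $n-1$ and prime discriminant $N>3$. There is a
linear subspace $W(M)\subseteq\R^r$ with the following properties.
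\begin{enumerate}
\item If $L$ is an extension of $M$ with $N\nmid\disc L$, then $\Lambda(L)$ and
its weight components lie in $W(M)$.
\item If $P\in\N$ and $U\subseteq\R^r$ is an open set meeting $W(M)$, then for
large $X$ there are $\gg X/\log X$ integers $D\le X$, coprime to $P$, that are
discriminants of good lattices $L$ with $\Lambda(L)\in U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Q(y)=cy^2/N$ on $M^\#/M\cong\Z/N\Z$, and put
$\chi=\left(\frac{\cdot}{N}\right)$ and $\epsilon=\chi(-c)$. By \eqref{eq:ext},
a positive integer $D$ with $N\nmid D$ is the discriminant of an extension of $M$
if and only if $\chi(D)=\epsilon$. By Lemma~\ref{lem:unique} this extension is
unique up to isometry, and we denote it by $M[D]$.

Let $F=F_i$, $k=k_i$ and $w=k-\frac{n-1}2\ge2$. The Fourier--Jacobi coefficient
of $F$ of index $M$ has theta components
\[
h_y(\tau)=\sum_{\substack{t\in\Z\\t>Q(y)}}a_F(L_{y,t})\,
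e^{2\pi i(t-Q(y))\tau}\qquad(y\in M^\#/M),
\]
where $L_{y,t}$ is the extension defined by $y$ and $t$. They form a cusp form of
weight $w$ for the dual of the Weil representation of $M^\#/M$ \cite{Ziegler}.
In particular $h_0\in S_w(\Gamma_0(N),\chi)$, and $\tau^{-w}h_0(-1/\tau)$ is a
non-zero constant times $\sum_yh_y(\tau)$. Applying the Fricke involution, we
find as in \cite{BB} that
\[
f(\tau)=\sum_yh_y(N\tau)\in S_w(\Gamma_0(N),\chi).
\]
If $\chi(D)=\epsilon$, exactly two classes $\pm y$ contribute to the $D$th
coefficient of $f$, so $a_f(D)=2a_F(M[D])$. Since
$\frac{w-1}2=\frac k2-\frac{n+1}4$, we obtain
$\lambda_F(M[D])=\frac12a_f(D)D^{\frac{1-w}2}$.

Now use the notation of Section~\ref{sec:newforms}, with the weights
$k_i-\frac{n-1}2$. Expanding each $f$ in newforms and applying \eqref{eq:conj}
gives
\begin{equation}\label{eq:expand}
\Lambda(M[D])=\sum_{j=1}^d\mu_j(D)u_j
\quad\text{whenever }\chi(D)=\epsilon.
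\end{equation}
Here $u_j\in\C^r$ is independent of $D$ and is supported on the coordinates with
$k_i=w_j+\frac{n-1}2$. Taking real parts, we may assume that $u_j\in\R^r$.
Let $W(M)$ be the span of the $u_j$. Then (1) follows from \eqref{eq:expand}.

For (2), apply Proposition~\ref{prop:line} with $2P$ in place of $P$ and with
$V=\{y\in\R^d:\sum_jy_ju_j\in U\}$. The resulting lattices $M[D]$ have odd,
non-square discriminant. They are unimodular at $N$, and at every other prime
they contain the unimodular sublattice $M_p$ of corank $1$. So their
discriminant groups are cyclic, and they are good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y\subseteq\R^r$ be the set of points which, for every $P\in\N$, lie in the
closure of
\[
\{\Lambda(L):L\text{ good},\ \gcd(\disc L,P)=1\}.
\]
Then $Y$ is closed, and it contains every $W(M)$ by Lemma~\ref{lem:W}(2).

There are good lattices of arbitrarily large prime discriminant. Indeed, the
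tridiagonal Gram matrix with diagonal $(2,\ldots,2,2t)$ and adjacent entries $-1$
has discriminant $nt-\frac{n-1}2$, which is prime for infinitely many $t$ by
Dirichlet's theorem. So Proposition~\ref{prop:common} applies to any good $L$,
with a suitable partner, and shows that $L$ is an extension of some $M$ as in
Lemma~\ref{lem:W}(1). Hence
\begin{equation}\label{eq:good}
\text{for every good $L$, the vector $\Lambda(L)$ and its weight components lie
in some }W(M)\subseteq Y.
\end{equation}

Next we show that $Y$ is a linear subspace. Let $y_1,y_2\in Y$ and
$t_1,t_2\in\R$. Choose a good $L_1$ with $\Lambda(L_1)$ close to $y_1$, and then a
good $L_2$, of discriminant coprime to $\disc L_1$, with $\Lambda(L_2)$ close to
$y_2$. By Proposition~\ref{prop:common} and Lemma~\ref{lem:W}(1), the two vectors
$\Lambda(L_1)$ and $\Lambda(L_2)$ lie in the same space $W(M)$. Therefore
\[
t_1\Lambda(L_1)+t_2\Lambda(L_2)\in W(M)\subseteq Y.
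\]
Since $Y$ is closed, it follows that $t_1y_1+t_2y_2\in Y$.

If $Y\ne\R^r$, choose a non-zero vector $(t_1,\ldots,t_r)$ orthogonal to $Y$.
By linear independence there is a weight $k$ for which
$H=\sum_{k_i=k}t_iF_i$ is non-zero. By \eqref{eq:good}, we have $a_H(L)=0$ for
every good $L$. As only finitely many classes have discriminant $1$, this
contradicts Theorem~\ref{thm:BD}. Hence $Y=\R^r$, which proves the density.

Finally, a non-empty open set $U$ now contains $\Lambda(L)$ for some good $L$.
By \eqref{eq:good} it meets some $W(M)$, and Lemma~\ref{lem:W}(2) gives the stated
lower bound.
\end{proof}

It remains to deduce Corollary~\ref{cor:signs}, in which (2) plainly implies (1).
Assume (1). If $F$ and $G$ were linearly independent, Theorem~\ref{thm:main} would
give $T$ of arbitrarily large determinant with $a_F(T)>0>a_G(T)$. So $k=\ell$ and
$G=cF$ for some real $c\ne0$. By the case $r=1$ of the theorem, $a_F(T)\ne0$ for
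some $T$ of arbitrarily large determinant, and therefore $c>0$.

\end{document}
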